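\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Perfect polyhedral norms]{Every perfect polyhedral norm is built from polygons and a trimmed parallelotope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A norm is perfect if its diametrically complete sets have constant width. We solve Eggleston's problem of determining the perfect norms in the polyhedral case, in every dimension. The unit balls are exactly the products of polygons and a parallelotope whose corners are trimmed in a strongly monotypic way and not too deeply.
\end{abstract}

\maketitle

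\section{Introduction}
Let $B$ be the unit ball of a norm on $\R^n$. A bounded set of positive diameter is \emph{complete} if adding any point to it increases its diameter. A convex body $K$ has \emph{constant width} $d$ if $K-K=dB$. Bodies of constant width are complete, and the norm, or $B$, is called \emph{perfect} if the converse holds. Euclidean norms and all norms on the plane are perfect, but Eggleston \cite{eggleston} showed that some norms on $\R^3$ are not. The problem of determining the perfect norms goes back to his paper, see also \cite{chakerian,moreno}.

The main known sufficient condition is that $B$ is \emph{generating}: every nonempty intersection of translates of $B$ is a Minkowski summand of $B$ \cite{maehara,sallee}. Karasev \cite{karasev} proved that this is also necessary if $B$ is strictly convex. For polytopes the generating property is well understood. It is equivalent to strong monotypy by the work of McMullen, Schneider and Shephard \cite{mss} and of Bui \cite{bui}, and the centrally symmetric examples are the products of polygons and segments \cite{mss}.

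However, a perfect polytope need not be generating. As far as we are aware, the first example is due to Nasz\'odi and Visy \cite{naszodi}. In the other direction, Eggleston showed that a perfect polytope in $\R^3$ is simple, and Moreno and Schneider \cite{moreno} gave further necessary conditions. Brandenberg, Gonz\'alez Merino, Jahn and Martini \cite{brandenberg} proved that for $n\ge3$ two intersecting facets of a perfect polytope share an edge. We know of no earlier classification, even in $\R^3$. In this article, we give one for all dimensions. Non-polyhedral norms are not treated.

Following \cite{bui}, we say that vectors are in \emph{conical position} if they lie in an open halfspace bounded by a hyperplane through $0$ and none is a nonnegative combination of the others. We call an $n$-polytope $B=-B$ a \emph{trimmed parallelotope} if there is a parallelotope $C=-C$ such that:
\begin{itemize}
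\item[(T1)] $C$ is a Minkowski summand of $B$, and $B\subseteq 2C$;
\item[(T2)] no normal cone of $C$ contains $n+1$ facet normals of $B$ in conical position.
\end{itemize}
Condition (T2) is Bui's criterion for strong monotypy, imposed on each corner separately. In $\R^3$ it says that the normals of a corner, seen as points of a triangle, do not include the vertices of a convex quadrilateral. Condition (T1) bounds the depth of the cuts.

\begin{theorem}\label{thm:main}
A polyhedral norm is perfect if and only if its unit ball is, in suitable linear coordinates, a Cartesian product of polygons and at most one trimmed parallelotope.
\end{theorem}

In particular, the perfect polytopes in $\R^3$ are the prisms over centrally symmetric polygons and the trimmed parallelotopes. We prove the two directions in the following form.

\begin{theorem}\label{thm:sufficient}
Every trimmed parallelotope is perfect.
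\end{theorem}

\begin{theorem}\label{thm:necessary}
Let $B$ be a perfect polytope of dimension $n\ge3$ with $2m$ facets that is not linearly equivalent to a product of polytopes of lower dimensions. Then $B$ is a trimmed parallelotope. Moreover, its bodies of constant width one, taken up to translation, form an affine cube of dimension $m-n$.
\end{theorem}

A maximal set of diameter at most one is complete and has diameter one. Hence perfectness is equivalent to:
\begin{itemize}
\item[(P)] every set of diameter at most one lies in a convex body $K$ with $K-K=B$.
\end{itemize}
By taking projections and products, one sees that $B_1\times B_2$ satisfies (P) if and only if both factors do. Polygons are perfect \cite{eggleston,brandenberg}, and segments are trimmed parallelotopes. Products of trimmed parallelotopes are trimmed parallelotopes, as is clear from the form (T2$'$) of (T2) given below. So Theorem \ref{thm:main} follows from Theorems \ref{thm:sufficient} and \ref{thm:necessary}.

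Theorem \ref{thm:sufficient} is proved in Section \ref{sec:sufficient}, by applying the averaging construction of Maehara \cite{maehara} one corner at a time. Theorem \ref{thm:necessary} is proved in Sections \ref{sec:relations} and \ref{sec:reduction}. Its main step uses the key idea of \cite{bui}: a normal that is a positive combination of two disjoint sets of normals produces a face that is a product of two simplices, and both simplices grow in the parallel slices just below that face. Bui uses such a slice to find an intersection of translates that is not a summand. We use it to find a set that violates (P). This shows that each facet can disappear from a body of constant width in essentially one way, and then we remove facets until a parallelotope is left.

We end the introduction with an example. For $n\ge3$ and $\sigma\in\{\pm1\}^n$, choose $\epsilon_\sigma=\epsilon_{-\sigma}\ge0$ with $\epsilon_\sigma+\epsilon_{\sigma'}\le1$ whenever $\sigma,\sigma'$ differ in one sign, and put
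\[
B=\{x\in[-1,1]^n:\ \ip{\sigma}{x}\le n-\epsilon_\sigma\text{ for all }\sigma\}.
\]
The simplices cut off from the cube also fit without overlap into the corners of $C=[-\frac12,\frac12]^n$, and $B$ is the sum of $C$ and what remains of $C$ after cutting them off. Each orthant contains at most one normal besides the coordinate vectors. So $B$ is perfect, although it is not generating unless all $\epsilon_\sigma$ vanish.

\section{Perfectness of trimmed parallelotopes}\label{sec:sufficient}
Let $N$ be the set of outer facet normals of $B$, scaled so that $B=\{x:\ip ux\le1\text{ for }u\in N\}$.\footnote{We write $\pos$ for the positive hull and $h_S$ for the support function of $S$. Lengths and diameters are measured in the norm of $B$. Orthants are closed.} Evaluating at a relative interior point of the facet of $u$ gives
\begin{equation}\label{eq:excess}
\sum_v\kappa_v>1\quad\text{whenever}\quad u=\sum_{v\in N\setminus\{u\}}\kappa_v v\in N,\quad\kappa_v\ge0.
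\end{equation}
A \emph{circuit} is a minimal linear dependence. We write it as an equality between positive combinations of two disjoint sets, its \emph{sides}.

Choose coordinates with $C=[-\frac12,\frac12]^n$. Under (T1), the normal fan of $B$ refines the fan of orthants, so $N$ contains positive multiples of all $\pm e_i$. Then (T2) is equivalent to:
\begin{itemize}
\item[(T2$'$)] every circuit of normals lying in one orthant has a side with a single element.
\end{itemize}
Indeed, any $n+1$ vectors contain a circuit, and a side with a single element excludes conical position. Conversely, a circuit with two larger sides can be extended by coordinate normals of the same orthant to $n+1$ vectors with no other dependence, and these are in conical position.

The first lemma is a maximum principle that holds for any $B$ and any orthant $O$.

\begin{lemma}\label{lem:maximum}
Let $\theta:N\cap O\to\R$. Suppose that every $u$ with $\theta(u)>0$ is a positive combination $\sum\kappa_vv$ of other normals in $O$ with $\theta(u)\le\sum\kappa_v\theta(v)$. Then $\theta\le0$.
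\end{lemma}
\begin{proof}
Otherwise, consider the normals that maximize $\theta(v)/\|v\|_1$, and let $u$ span an extreme ray of their positive hull. As $\|\cdot\|_1$ is linear on $O$, all normals in the combination for $u$ are maximizers as well. This contradicts the choice of $u$.
\end{proof}

For the rest of the section, $B$ is a trimmed parallelotope. A \emph{representation} of $y$ over $V\subseteq N\cap O$ is an expression $y=\sum_{v\in V}\lambda_vv$ with $\lambda_v\ge0$. It is \emph{cheapest} if $\sum\lambda_v$ is minimal.

\begin{lemma}\label{lem:cheapest}
Every $y\in\pos V$ has a unique cheapest representation over $V$. Its support lies in $\pos J$ for every $J\subseteq V$ with $y\in\pos J$.
\end{lemma}
\begin{proof}
Let $\lambda$ be cheapest over $V$, and let $\mu$ be cheapest over $V\cap\pos J$. Suppose $\lambda\ne\mu$. Every nonzero dependence has a circuit with conforming signs \cite{rockafellar}, so there is a circuit with one side in the support of $\lambda$ and the other in the support of $\mu$. By (T2$'$) it has the form $u=\sum\kappa_vv$. If the $v$ are in the support of $\lambda$, then trading a small multiple of $\sum\kappa_vv$ for the same multiple of $u$ makes $\lambda$ cheaper, by \eqref{eq:excess}. If they are in the support of $\mu$, then $u\in\pos J$ and the same trade makes $\mu$ cheaper. Hence $\lambda=\mu$. The case $J=V$ gives uniqueness.
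\end{proof}

Now let $V=N\cap O$. Denote by $\lambda(y)$ the cheapest representation of $y\in O$ over $V$. Since the normal fan refines the orthants, $h_B(y)=\sum\lambda_v(y)$. For $f:V\to\R$, let $\hat f(y)$ be the minimum of $\sum\mu_vf(v)$ over all representations $\mu$ of $y$ over $V$. The function $\hat f$ is sublinear and piecewise linear on $O$, and $\hat f\le f$ on $V$. If $J$ is the support of a minimizing representation, then by linear programming duality $\hat f$ is linear on $\pos J$ and equals $f$ on $J$. So Lemma \ref{lem:cheapest} gives
\begin{equation}\label{eq:interpolation}
\hat f(y)=\sum_v\lambda_v(y)\hat f(v).
\end{equation}
For $u\in V\cap\pos(V\setminus\{u\})$, let $\kappa(u)$ be the cheapest representation of $u$ over $V\setminus\{u\}$. If $\hat f(u)<f(u)$, then a minimizing representation of $u$ avoids $u$. So $\kappa(u)$ exists, and Lemma \ref{lem:cheapest} shows that
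\begin{equation}\label{eq:redundant}
\hat f(u)=\sum_v\kappa_v(u)\hat f(v)\qquad\text{if }\hat f(u)<f(u).
\end{equation}

The next proposition says that each corner of $B$ is generating. It is an unbounded analogue of the theorem of \cite{mss} that strongly monotypic polytopes are generating.

\begin{proposition}\label{prop:corner}
Let $S$ be nonempty and bounded, and put $p(v)=1-h_S(-v)$ for $v\in V$. Then $q=h_B-\hat p$ is sublinear on $O$, and $q(y)\ge h_S(-y)$.
\end{proposition}
\begin{proof}
On $V$ we have $q(v)\ge h_S(-v)$, and \eqref{eq:interpolation} gives $q(y)=\sum\lambda_v(y)q(v)$. This proves the inequality.

Next, $q(u)\le\sum\kappa_v(u)q(v)$ whenever $\kappa(u)$ exists. If $\hat p(u)=p(u)$, this follows from $q(u)=h_S(-u)$ and the sublinearity of $h_S$. Otherwise it follows from \eqref{eq:redundant} and \eqref{eq:excess}. Let $\hat q$ be formed from the restriction of $q$ to $V$. By \eqref{eq:redundant}, Lemma \ref{lem:maximum} applies to $q-\hat q$. So $q=\hat q$ on $V$, and then on $O$ by \eqref{eq:interpolation}.
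\end{proof}

To join the corners, we use the second differences
\[
Df=f(y+te_i)+f(y-te_i)-2f(y),\qquad y_i=0,\quad t>0.
\]
A continuous piecewise linear function that is convex on each orthant is convex as soon as all these are nonnegative, since it then bends convexly across every coordinate hyperplane. Note that $Dh_C=t$.

\begin{proof}[Proof of Theorem \ref{thm:sufficient}]
Let $S$ be nonempty with $\diam S\le1$, and define $\hat p$ and $q$ on every orthant. A representation of $y$ uses only normals in the smallest face of the orthant that contains $y$, so the definitions agree on common faces. Put
\[
g(y)=\tfrac12\bigl(\hat p(y)+q(-y)\bigr),\qquad g^-(y)=g(-y).
\]
Both functions are sublinear on each orthant, and $g+g^-=h_B$. The bound on the diameter means $p\ge h_S$ on $N$, so $\hat p\ge h_S$. With Proposition \ref{prop:corner}, we get $g\ge h_S$.

As $y$ and $\pm te_i$ lie in a common orthant when $y_i=0$, we have
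\[
Dg^-\le t\bigl(g^-(e_i)+g^-(-e_i)\bigr)=t\,h_B(e_i)\le t,
\]
because $B\subseteq2C$. On the other hand, $Dh_B\ge Dh_C=t$, because $C$ is a summand. Hence $Dg\ge0$, and $g$ is the support function of a convex body $K$. This body satisfies $S\subseteq K$ and $K-K=B$.
\end{proof}

\section{Relations among the normals of a perfect polytope}\label{sec:relations}
In this section, $B$ is a perfect polytope with normal fan $\Sigma$. We identify cones of a fan with their sets of generators. As in \cite{morenostructure}, we describe complete sets by their support numbers.

A \emph{relation} $(u;I)$ is an equation $u=\sum_{t\in I}\lambda_tt$ between normals, where $I$ is linearly independent, $|I|\ge2$ and all $\lambda_t>0$. We call $u$ its \emph{head} and $I$ its \emph{tail}. For a function $h$ on $N$, put
\[
\ell_{u,I}(h)=\sum_{t\in I}\lambda_th(t)-h(u).
\]
The number $d=\sum\lambda_t-1$ is positive by \eqref{eq:excess}. Let $\mathcal H$ be the affine space of functions with $h(u)+h(-u)=1$ for all $u\in N$. It has one free variable for each pair $\pm u$. Let $\mathcal Q\subseteq\mathcal H$ be the polyhedron on which all $\ell_{u,I}$ are nonnegative. The constant $\frac12$ is an interior point of $\mathcal Q$. A relation is \emph{critical} if it defines a facet of $\mathcal Q$. Since $\ell_{-u,-I}=d-\ell_{u,I}$ on $\mathcal H$, the facets come in opposite pairs, given by $(u;I)$ and $(-u;-I)$.

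\begin{lemma}\label{lem:support}
Restricting support functions to $N$ is a bijection from the bodies of constant width one to $\mathcal Q$. These support functions are linear on the cones of $\Sigma$, and $\Sigma$ is simplicial. An odd function on $N$ that is annihilated by all critical $\ell_{u,I}$ is linear.
\end{lemma}
\begin{proof}
The restrictions lie in $\mathcal Q$ by sublinearity. Conversely, let $h\in\mathcal Q$ and put $K_h=\{x:\ip ux\le h(u)\text{ for }u\in N\}$. We claim that $\sum\mu_vh(v)\ge h(u)$ whenever $u=\sum\mu_vv$ with $\mu\ge0$. For independent supports this is the definition of $\mathcal Q$. So it suffices to check that circuits $v+\sum\lambda_tt=0$ with $\lambda_t>0$ contribute nonnegatively, and indeed $h(v)+\sum\lambda_th(t)\ge h(v)+h(-v)=1$.

By duality, $K_h$ is nonempty and has support numbers $h$. Its diameter is one, so it lies in a body $K$ of constant width one. Then $h_K\ge h$ on $N$, and equality holds as both lie in $\mathcal H$. Thus $K=K_h$. Any body of constant width one with support numbers $h$ lies in $K_h$, so it equals $K_h$.

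The convex functions $h_K$ and $h_{-K}$ add up to $h_B$, so they are linear on the cones of $\Sigma$. A dependence among the generators of a cone would therefore give a nontrivial linear equation on $\mathcal Q$, which has nonempty interior.

Finally, let $f$ be odd and annihilated by all critical relations. After subtracting a linear function, $f$ vanishes on a basis contained in $N$. For all real $s$ we have $\frac12+sf\in\mathcal Q$, and the corresponding bodies lie in a fixed parallelotope. Hence $f=0$.
\end{proof}

For a cone $\rho\in\Sigma$ and $K=K_h$, let $K_\rho$ be the face of $K$ on which $\ip tx=h(t)$ for all $t\in\rho$. Define $B_\rho$ in the same way. Then $B_\rho=K_\rho-K_{-\rho}$, so
\begin{equation}\label{eq:small}
\diam B_\rho\le1\quad\text{if $K_\rho$ is a point}.
\end{equation}

In any complete simplicial fan, we call a relation $(u;I)$ \emph{stellar} if every maximal cone containing $u$ omits exactly one element of $I$. This is the combinatorial form of a divisorial contraction in toric geometry, see \cite{reid}.

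\begin{lemma}\label{lem:exchange}
(i) Let $u\notin I$, and suppose that every maximal cone containing $u$ omits exactly one element of $I$. If $\tau$ is such a cone, then $(\tau\cup I)\setminus\{t\}$ is a maximal cone for every $t\in I$.

(ii) Let $(u;I)$ and $(u';I')$ be stellar. If some cone contains $u$, $u'$ and an element of $I\cap I'$, then the two relations coincide. In particular, distinct stellar relations with the same head have disjoint tails.
\end{lemma}
\begin{proof}
For (i), we may assume $t\in\tau$. The other maximal cone containing $\tau\setminus\{t\}$ contains $u$ and omits $t$, so it contains the rest of $I$.

For (ii), take a maximal cone $\tau$ containing $u$, $u'$ and $t\in I\cap I'$, and let $t'$ be the generator that replaces $t$ in the neighboring cone. By (i), both relations are supported on $\tau\cup\{t'\}$, which carries only one dependence. The head is determined as the side with a single element. For the last claim, note that by (i) a head lies in a common cone with each element of its tail.
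\end{proof}

We call a critical relation \emph{degenerate} if it has the form $u=w+\lambda e$ with $I=\{w,e\}$, and \emph{ordinary} otherwise. In the degenerate case,
\begin{equation}\label{eq:swap}
\ell_{u,\{w,e\}}=\ell_{-w,\{-u,e\}}\quad\text{on }\mathcal H.
\end{equation}
So $w=u+\lambda(-e)$ is also a degenerate critical relation, and it belongs to the same pair of facets of $\mathcal Q$.

\begin{lemma}\label{lem:simplex}
Every critical relation $(u;I)$ is stellar. If $\tau$ is a maximal cone containing $u$, then $\Delta=B_{\tau\setminus I}$ is a simplex of diameter at most one, whose facets correspond to the elements of $I$. If the relation is ordinary, the centroids of the facets of $\Delta$ form a set of diameter less than one.
\end{lemma}
\begin{proof}
Fix $h$ in the relative interior of the facet of $\mathcal Q$ defined by $\ell=\ell_{u,I}$, and put $K=K_h$. For a maximal cone $\sigma$ and $g\in\mathcal Q$, the face $(K_g)_\sigma$ is a point $y_\sigma(g)$ that depends linearly on the values of $g$ on $\sigma$. For $w\in N$, the affine function $\gamma_{\sigma,w}(g)=g(w)-\ip w{y_\sigma(g)}$ is nonnegative on $\mathcal Q$. It is identically $1$ if $w\in-\sigma$, and it depends on the variable $g(w)$ if $w\notin\pm\sigma$. In the latter case, if it vanishes at $h$, then it is a positive multiple of $\ell$, and in particular $w\in\pm(I\cup\{u\})$.

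Since $\ell(h)=0$, every point of $K$ that is tight for $u$ is tight for all of $I$. So $\gamma_{\tau,w}$ is a positive multiple of $\ell$ for each $w\in I\setminus\tau$. Two such functions with different $w$ involve different variables and cannot be proportional. Thus $|I\setminus\tau|\le1$, with equality since $I\cup\{u\}$ is dependent.

By Lemma \ref{lem:exchange}, $\Delta$ is a simplex with the stated facets. For $\rho=\tau\setminus I$ the face $K_\rho$ is a point, so $\diam\Delta\le1$ by \eqref{eq:small}. The centroids of the facets form a set of diameter $\diam\Delta/(|I|-1)$.

It remains to consider the case that $\Delta$ is a segment of length one. Then so is $K_{-\rho}$, and some $w\in N\setminus\pm\rho$ varies by one along it. Its endpoints are of the form $y_\sigma(h)$ with $-\sigma\subseteq\rho\cup I$, and at one of them $\gamma_{\sigma,w}(h)=0$. By the first paragraph, $w\in\pm I$. A normal $t\in I$ varies by $d/\lambda_t$ on $\Delta$. So $d$ equals one of the two coefficients, and the other coefficient is $1$. Hence the relation is degenerate.
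\end{proof}

The following lemma is how we use property (P) on a product.

\begin{lemma}\label{lem:squeeze}
Let $A,T$ be nonempty sets of diameter at most one with $A+T\subseteq B$. Let $u=\sum_{j\in J}\mu_jj=\sum_{j\in J'}\mu'_jj$ be two expressions of a normal as a positive combination of normals. Suppose that the facet of each $j\in J$ contains some $A+t_j$ with $t_j\in T$, and that the facet of each $j\in J'$ contains some $a_j+T$ with $a_j\in A$. Then $A+T$ lies in the facet of $u$, and some $h\in\mathcal Q$ satisfies
\[
h(u)=\sum_{J}\mu_jh(j),\qquad h(-u)=\sum_{J'}\mu'_jh(-j).
\]
\end{lemma}
\begin{proof}
The set $A\cup(-T)$ has diameter at most one, so it lies in some $K_h$ with $h\in\mathcal Q$. Let $a\in A$ and $t\in T$. For $j\in J$ we have $h(j)=1-h(-j)\le1-\ip j{t_j}=\ip ja$. Likewise $h(-j)\le\ip jt$ for $j\in J'$. Therefore
\[
1=h(u)+h(-u)\le\sum_J\mu_jh(j)+\sum_{J'}\mu'_jh(-j)\le\ip u{a+t}\le1,
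\]
and equality holds throughout.
\end{proof}

\begin{proposition}\label{prop:heads}
(i) No normal is the head of two ordinary critical relations.

(ii) No normal is the head of two degenerate critical relations.

(iii) If $u=w+\lambda e$ is a degenerate critical relation, then $u$ and $w$ are not both heads of ordinary critical relations.
\end{proposition}
\begin{proof}
Write $s_t=1-\ip tx$ for $t\in N$. We first consider any two distinct critical relations $(u;I)$ and $(u;I')$. Their tails are disjoint. Take a maximal cone $\tau\ni u$, put $R=\tau\setminus(I\cup I'\cup\{u\})$, and define
\[
G_\delta=\{x:\ s_u=\delta,\quad s_r=0\ (r\in R),\quad s_t\ge0\ (t\in I\cup I')\},\qquad\delta\ge0.
\]
In the variables $s_t$, this set is given by $s_t\ge0$ and the two equations
\[
\sum_I\lambda_ts_t=d+\delta,\qquad\sum_{I'}\lambda'_ts_t=d'+\delta.
\]
So $G_\delta$ is a direct sum $\Delta_\delta+\Delta'_\delta$ of homothetic copies of the simplices of Lemma \ref{lem:simplex}, with ratios $1+\delta/d$ and $1+\delta/d'$. By Lemma \ref{lem:exchange}, the vertices of $G_0$ are vertices of $B$. As $B$ is simple, no further facet meets $G_0$. Hence $G_\delta\subseteq B$ for small $\delta$.

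(i) Suppose that both relations are ordinary. Let $T$ and $A$ consist of the centroids of the facets of $\Delta_\delta$ and $\Delta'_\delta$, respectively. For small $\delta>0$, both sets have diameter less than one. Lemma \ref{lem:squeeze} gives $s_u=0$ on $A+T$, contradicting $\delta>0$.

(ii) Let $u=w+\lambda e=w'+\lambda'e'$ be distinct degenerate critical relations. Their tails are disjoint, and by Lemma \ref{lem:exchange}(i) some cone contains $u,w,w'$. By \eqref{eq:swap}, the relations $(w;\{u,-e\})$ and $(w';\{u,-e'\})$ are stellar. Both tails contain $u$, so Lemma \ref{lem:exchange}(ii) gives $w=w'$, a contradiction.

(iii) Suppose that $(u;I')$ and $(w;I'')$ are ordinary critical relations. We first apply the opening paragraph with $\delta=0$ to $(w;I'')$ and $(w;\{u,-e\})$, taking for $T$ and $A$ the two whole simplices. By Lemma \ref{lem:squeeze} and \eqref{eq:swap}, there is $h\in\mathcal Q$ with
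\begin{equation}\label{eq:both}
\ell_{w,I''}(h)=\ell_{u,\{w,e\}}(h)=0.
\end{equation}

Next we check that $I'$, $I''$ and $\{u,w,e\}$ are pairwise disjoint. Lemma \ref{lem:exchange}(ii) gives $w,e\notin I'$ and $u\notin I''$. Also $e\notin I''$, since $w$ and $e$ lie in no common cone. An element of $I'\cap I''$ would lie in a cone with $u$ and $w$, which Lemma \ref{lem:exchange}(ii) forbids.

Take a maximal cone $\tau$ containing $u$ and $w$, and put $R=\tau\setminus(I'\cup I''\cup\{u,w\})$. Now let $G_\delta$ be defined by $s_u=\delta$, by $s_r=0$ for $r\in R$, and by $s_t\ge0$ for $t\in I'\cup I''\cup\{w,e\}$. Since $R\cup I'\cup I''$ is a basis, the $s_t$ with $t\in I'\cup I''$ serve as coordinates. We have $s_w=\sum_{I''}\lambda''_ts_t-d''$ and $\lambda s_e=\lambda+\delta-s_w$. Thus $G_\delta$ is a direct sum $\Pi_\delta+\Delta'_\delta$, where $\Delta'_\delta$ is as before and $\Pi_\delta$ is the truncated simplex
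\[
s_t\ge0\quad(t\in I''),\qquad d''\le\sum_{I''}\lambda''_ts_t\le d''+\lambda+\delta.
\]
Exchanges along the three stellar relations show that the vertices of $G_0$ are vertices of $B$. So again $G_\delta\subseteq B$ for small $\delta$.

The polytope $\Pi_0$ is a translate of $B_\rho$ for $\rho=\tau\setminus(I''\cup\{w\})$. By \eqref{eq:both}, the face $(K_h)_\rho$ is a point, so $\diam\Pi_0\le1$. For $t\in I''$, let $b_t$ and $c_t$ be the centroids of the facets $s_t=0$ of the bottom simplex $s_w=0$ and of the top simplex $s_e=0$ of $\Pi_0$. Let $c$ be the average of the $c_t$. The $b_t$ have mutual distances less than one by Lemma \ref{lem:simplex}, and $\|c_t-c\|<1$. Hence
\[
\{c\}\cup\{\tfrac12(b_t+c_t):t\in I''\}
\]
has diameter less than one. It meets the facets of $\Pi_0$ belonging to all elements of $J=I''\cup\{e\}$. Multiplying its coordinates by $1+\delta/(d''+\lambda)$ gives a set $T\subseteq\Pi_\delta$ with the same two properties for small $\delta>0$. As $u$ is a positive combination of $J$, we reach a contradiction as in (i), with $A$ the set of centroids of the facets of $\Delta'_\delta$.
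\end{proof}

For each opposite pair of facets of $\mathcal Q$, we now choose a pair of critical relations $(u;I)$, $(-u;-I)$ that defines it. If the choice is degenerate, we use \eqref{eq:swap} and Proposition \ref{prop:heads}(iii) to arrange that its head is not the head of an ordinary critical relation. By parts (i) and (ii), \emph{the chosen relations have distinct heads}. We denote the set of heads by $U$, the relation with head $u$ by $(u;I(u))$, and its functional and its number $d$ by $\ell_u$ and $d_u$. Thus
\begin{equation}\label{eq:Q}
\mathcal Q=\{h\in\mathcal H:\ 0\le\ell_u(h)\le d_u\text{ for all }u\in U\}.
\end{equation}

\section{Reduction to a parallelotope}\label{sec:reduction}
By a \emph{system} we mean a complete simplicial fan $\Sigma=-\Sigma$ with generators $N=-N$, together with a set $U=-U\subseteq N$ and a stellar relation $(u;I(u))$ for each $u\in U$. We require that $I(-u)=-I(u)$, and that every odd function on $N$ annihilated by all $\ell_u$ is linear. The previous section associates a system with every perfect polytope.

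For $u\in U$, the cones $(\tau\cup I(u))\setminus\{t\}$ in Lemma \ref{lem:exchange}(i) form the stellar subdivision at $u$ of the simplicial cone $(\tau\cup I(u))\setminus\{u\}$. Undoing these subdivisions at $u$ and at $-u$ gives a complete simplicial fan $\Sigma'=-\Sigma'$ with generators $N\setminus\{\pm u\}$. We call this \emph{contracting} $\pm u$.

The only obstacle to contracting repeatedly turns out to be planar. An \emph{arch} is a two-dimensional linear subspace $W$ with a generator $w\in W$, such that $V=(N\cap W)\setminus\{\pm w\}$ has at least four elements, $V\subseteq U$, and $I(v)\subseteq W$ for all $v\in V$. In that case $I(v)$ consists of the two neighbors of $v$ in the cyclic order of $N\cap W$, and $W$ is a union of cones.

\begin{lemma}\label{lem:contract}
If a system has no arch, then contracting any $\pm u\in U$ gives a system with heads $U\setminus\{\pm u\}$ and with no arch. The new functional $\ell'_b$ of each remaining head $b$ is a positive multiple of $\ell_b$ on the functions that are annihilated by $\ell_u$ and $\ell_{-u}$.
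\end{lemma}
\begin{proof}
Let $b\in U\setminus\{\pm u\}$, and let $\tau'$ be a maximal cone of $\Sigma'$ containing $b$. There is a maximal cone $\tau\ni b$ of $\Sigma$ in its subdivision, and $\tau\setminus\{\pm u\}\subseteq\tau'$. If $\pm u\notin I(b)$, then $\tau'$ omits at most one element of $I(b)$, and hence exactly one. So the relation of $b$ remains stellar.

Otherwise we may assume $u\in I(b)$. Let $\alpha>0$ be the coefficient of $u$ in the relation of $b$, and let $\beta\ge0$ be the coefficient of $b$ in the relation of $u$. Substitution gives
\begin{equation}\label{eq:substitute}
(1-\alpha\beta)\,b=\sum_{t\in J}\mu_tt,\qquad J=(I(b)\cup I(u))\setminus\{u,b\},\quad\mu_t>0.
\end{equation}
We claim that $\tau'$ omits at most one element of $J$. If $u\in\tau$, then $\tau'$ contains $I(u)$ and all but at most one element of $I(b)\setminus\{u\}$. If $u\notin\tau$, then $\tau$ contains $I(b)\setminus\{u\}$. Exchanging an element of this set for $u$ gives a maximal cone, so $\tau$ also contains all but at most one element of $I(u)$. This proves the claim. Since $J\cup\{b\}$ is dependent, $\tau'$ omits exactly one element of $J$, and \eqref{eq:substitute} is the only dependence on $J\cup\{b\}$.

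If $\alpha\beta<1$, then \eqref{eq:substitute} is a stellar relation of $\Sigma'$, with $(1-\alpha\beta)\ell'_b=\ell_b+\alpha\ell_u$. Suppose $\alpha\beta\ge1$, and take $w\in J$. By Lemma \ref{lem:exchange}(i), the set $(J\cup\{b\})\setminus\{w\}$ is a cone of $\Sigma'$. By \eqref{eq:substitute}, the generator $-w$ lies in the relative interior of this cone if $\alpha\beta>1$, and of its face $J\setminus\{w\}$ if $\alpha\beta=1$. So the cone in question is a ray. In the first case $J=\{-b\}$, which is impossible as $I(b)\setminus\{u\}\subseteq J$. In the second case $J=\{\pm w\}$, so that $I(u)=\{b,w\}$ and $I(b)=\{u,-w\}$ after a choice of sign. Then the span of $u$ and $b$ is an arch, which is excluded.

An odd function satisfying the new relations extends to $\pm u$ so as to satisfy the old ones, and is therefore linear. So we have obtained a system.

Suppose that it has an arch $(W,w)$. For $v\in V$, all elements of the old tail $I(v)$, except possibly one of $\pm u$, belong to the new tail and thus to $W$. The remaining element then lies in $W$ as well. If $u\in W$, then $I(u)\subseteq W$, since $I(u)$ is the cone of $\Sigma'$ with $u$ in its relative interior. So $(W,w)$ was already an arch, a contradiction.
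\end{proof}

\begin{lemma}\label{lem:split}
If a system has an arch $(W,w)$, then $W$ meets the span of $N\setminus W$ only in $0$.
\end{lemma}
\begin{proof}
Let $w,v_1,\dots,v_k,-w$ be the generators in a half-plane of $W$, in order, so that $k\ge2$. We show in three steps that each relation of the system lies in $W$ or avoids $W$.

First, if $w\in U$, then $I(w)\subseteq W$. Otherwise $I(w)$ has two elements $t,t'$ outside $W$. Take a maximal cone containing $w$ and $v_1$, and arrange by an exchange that it omits $t'$. It then contains $t$. Exchanges along the relations of $v_1,\dots,v_k$ lead to a maximal cone containing $-w$ and $t$. A last exchange along the relation of $-w$, omitting $-t'$, gives a cone containing $t$ and $-t$, which is absurd.

Second, let $p\in U\setminus W$ and suppose that $t\in I(p)\cap V$. The generator $t$ has a neighbor $b\in V$. Some maximal cone contains $p$ and $t$, and by an exchange along the relation of $t$ we may assume that it contains $b$. As $t\in I(p)\cap I(b)$, this contradicts Lemma \ref{lem:exchange}(ii).

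Third, for a linear function $\phi$ on $W$, let $f_\phi$ be equal to $\phi$ on $N\cap W$ and to zero on $N\setminus W$. If $\phi\ne0$ and $\phi(w)=0$, then $f_\phi$ satisfies all relations by the first two steps, so it is linear. It vanishes outside $V$, and hence every maximal cone meets $V$. Suppose now that $w\in I(p)$ with $p\in U\setminus W$. A maximal cone containing $p$ and $w$ contains some $v\in V$. Then $v$ is a neighbor of $w$, so $w\in I(p)\cap I(v)$, again contradicting Lemma \ref{lem:exchange}(ii). The same applies to $-w$.

It follows that $f_\phi$ satisfies all relations for every $\phi$. So every linear function on $W$ has a linear extension that vanishes on $N\setminus W$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:necessary}]
As $n\ge3$ and $B$ is not a product, its system has no arch by Lemma \ref{lem:split}. By Lemma \ref{lem:contract}, we can contract all heads, in any order. On the generators that remain, every odd function is linear. So in suitable coordinates
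\[
N\setminus U=\{\pm e_1,\dots,\pm e_n\},
\]
and the last fan is the fan of orthants. All earlier fans refine it. For a head $u$ in an orthant $O$, the tail is a cone of the next fan if we contract $\pm u$ next, so the tail lies in $O$. This holds at every stage.

The odd functions on $N$ form a space of dimension $m$, and the common kernel of the $m-n$ pairs of functionals $\ell_{\pm u}$ has dimension $n$. So the values $\ell_u(h)$ for $h\in\mathcal H$ can be prescribed freely, for one $u$ from each pair, and they determine $h$ up to a linear function. By \eqref{eq:Q} and Lemma \ref{lem:support}, this proves the last assertion of the theorem.

We record two facts about a function $f$ on an orthant $O$ that is linear on the cones of $\Sigma$.
\begin{itemize}
\item[(a)] If $\ell_u(f)=0$ for all $u\in U\cap O$, then $f$ is linear.
\item[(b)] If $\ell_u(f)\ge0$ for all $u\in U\cap O$, then $f$ is convex.
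\end{itemize}
For (a), subtract a linear function so that $f$ vanishes on the coordinate vectors of $O$, and apply Lemma \ref{lem:maximum} to $f$ and $-f$. For (b), take a small $s>0$ and choose $h\in\mathcal Q$ with $\ell_u(h)=s\,\ell_u(f)$ for all $u\in U\cap O$. By (a), $sf$ differs on $O$ from the support function of $K_h$ by a linear function.

We verify (T1) for $C=[-\frac12,\frac12]^n$. Clearly $B\subseteq2C$, and $h_B-h_C$ is convex on each orthant. Let $y_i=0$, and let $O_+,O_-$ be two orthants containing $y$ that differ only in the $i$-th sign. Every head has at least two nonzero coordinates, so $O_+\cup O_-$ contains no pair of opposite heads. We can therefore choose $h\in\mathcal Q$ with $\ell_u(h)=d_u$ for all heads in $O_+\cup O_-$. Put $K=K_h$. By (a), $h_B-h_K$ is linear on $O_+$ and on $O_-$. Thus the second differences at $y$ satisfy
\[
Dh_B\ge D(h_B-h_K)=t\bigl(1-h(e_i)\bigr)+t\bigl(1-h(-e_i)\bigr)=t=Dh_C.
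\]
So $h_B-h_C$ is convex, that is, $C$ is a summand of $B$.

It remains to verify (T2$'$). Suppose that an orthant $O$ contains a circuit with sides $J,J'$, each having at least two elements. Let $y\ne0$ be the common value of the two sides. Contract all heads outside $\pm(J\cup J')$, and call the resulting fan $\Sigma^*$. Its generators in $O$ are the elements of $J\cup J'$ and the coordinate vectors of $O$. Only those of $J$ lie in $\pos J$, because $J$ together with one element of $J'$ is independent and the coordinate vectors span extreme rays of $O$.

Let $f$ be the function on $O$ that is linear on the cones of $\Sigma^*$ and equals the distance to $\pos J$ on the generators. The distance is sublinear, so the functionals of the heads of $\Sigma^*$ in $O$ are nonnegative on $f$. When a contraction is undone, the functional of the restored head vanishes on $f$, and the others keep their signs by Lemma \ref{lem:contract}. So $f$ is convex by (b). As $f\ge0$ and $f$ vanishes on $J$, we get $f(y)=0$. Hence the cone of $\Sigma^*$ with $y$ in its relative interior has all its generators in $J$. By symmetry they also lie in $J'$, which is impossible since $J\cap J'=\emptyset$. Therefore $B$ is a trimmed parallelotope.
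\end{proof}

\end{document}
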